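\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Zbar}{{\overline{\ZZ}}}
\newcommand{\Fbar}{{\overline{\FF}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{tr}}

\title{On Newforms of Prime Level and the Inverse Galois Problem}
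\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dieulefait and Wiese proved that, for each $n$, the group $\PSL_2(\FF_{\ell^n})$
is a Galois group over $\QQ$ for a set of primes $\ell$ of positive density, and
that the same holds for $\PGL_2(\FF_{\ell^n})$ when $n$ is odd. This article gives
a short proof which covers all cases at once and lowers the number of auxiliary
ramified primes from two or three to one. The fields come from an arbitrary
newform of prime level whose nebentype has a suitable order. The projective image
is read off from two inertia elements. Level raising, inner twists, Brumer's
theorem and Ribet's big image theorem are not used.
\end{abstract}

\section{Introduction}

The groups $\PSL_2(\FF_{\ell^n})$ and $\PGL_2(\FF_{\ell^n})$ are a basic test case
for the inverse Galois problem over~$\QQ$. They are the typical projective images
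of the mod~$\ell$ Galois representations of newforms. To realise a given one, we
must control the exponent~$n$ and decide between $\PSL_2$ and $\PGL_2$.

In the {\em vertical direction}, where $\ell$ is fixed, Wiese~\cite{W1} realised
$\PSL_2(\FF_{\ell^n})$ for infinitely many~$n$. In the {\em horizontal direction},
where $n$ is fixed, small exponents are treated in \cite{R1}, \cite{RV}, \cite{DV},
\cite{Z2} and~\cite{DG}, among others, and Zywina~\cite{Z1} settled $n=1$.
For arbitrary~$n$, Dieulefait and Wiese (\cite{DW}, Theorem~1.1) obtained a set of
primes~$\ell$ of positive density. Besides $\ell$ and~$\infty$, their fields are
allowed to ramify at three primes in the case of $\PSL_2$ with odd~$n$, and at two
primes otherwise. We give a simpler proof of their theorem, in the following
stronger form.

\begin{thm}\label{thm:main}
Let $n \ge 1$.
\begin{enumerate}[(a)]
\item There is a prime $N$ such that, for all $\ell$ in a set of primes of positive
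density, $\QQ$ has a Galois extension with group $\PSL_2(\FF_{\ell^n})$ which is
unramified outside $\{\ell, N, \infty\}$.
\item If $n$ is odd, the same statement holds for $\PGL_2(\FF_{\ell^n})$.
\end{enumerate}
\end{thm}

The proof in~\cite{DW} applies Ribet's big image theorem~\cite{R2} to two kinds of
newforms. For even~$n$, and for~(b), the form is given a tamely dihedral prime by
the level raising theorem of Diamond and Taylor~\cite{DT}. For~(a) with odd~$n$,
its level is divisible by a cube, and a theorem of Brumer~\cite{B} is applied to
its coefficient field. In both cases complex multiplication has to be excluded
and the inner twists have to be controlled.

Our observation is that the nebentype can do all of this work. Take {\em any}
newform of prime level~$N$ whose nebentype has order $m \ge 6$. For large~$\ell$,
inertia at~$N$ contributes an element of order~$m$ to the projective image.
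Together with one element of inertia at~$\ell$, it rules out the dihedral groups
and $A_4$, $S_4$, $A_5$, and it decides between $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$.
It also forces $q \equiv \pm 1 \pmod m$, which gives control of the exponent.
Beyond basic algebraic number theory and newform theory, we quote only
Chebotarev's density theorem, Dickson's list of subgroups of~$\PGL_2$, and the
standard description of a modular Galois representation on inertia groups
(Theorem~\ref{thm:rep}). The description at~$\ell$, due to Deligne and Fontaine,
is the only one of these inputs that is not also quoted in~\cite{DW}.

Several ideas are borrowed. From~\cite{DW} we take the use of an inertia element
to constrain the coefficient field (Proposition~4.7 there) and the passage to a
power of a Frobenius element (Proposition~7.2 there). Small images are excluded
by the classical method of Serre~\cite{S}, Swinnerton-Dyer~\cite{SD} and Ribet
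(\cite{R1}, \cite{R2}, \cite{R3}), which becomes very short for our forms. Our
treatment of reducibility and of the field~$\FF_q$ is close to that of Zywina
(\cite{Z2}, Section~4), and Lemma~\ref{lem:psl}(b) is a form of his Lemma~3.1.

\subsection*{Notation}

We write $S_k(N,\chi)$ for the space of cusp forms of weight~$k$, level~$N$ and
nebentype~$\chi$. The letters $\ell$ and~$r$ denote primes, $\Frob_r$ is an
arithmetic Frobenius element and $I_r \subset \Gal(\Qbar/\QQ)$ is an inertia group
at~$r$. We let $\zeta_j$ be a primitive $j$-th root of unity, $\cO_F$ the ring of
integers of a number field~$F$, and $\Zbar \subset \CC$ the ring of all algebraic
integers. The symbol $\Lambda \mid \ell$ means that $\Lambda$ is a maximal ideal
of~$\Zbar$ containing~$\ell$. We then put $\Fbar_\ell = \Zbar/\Lambda$, and by
reduction we regard Dirichlet characters as characters
$\Gal(\Qbar/\QQ) \to \Fbar_\ell^\times$. Finally, $\omega$ is the mod~$\ell$
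cyclotomic character and $\omega_2: I_\ell \to \FF_{\ell^2}^\times$ is a fundamental
character of niveau~$2$. It is surjective, and $\omega_2^{\ell+1} = \omega|_{I_\ell}$.

\section{Newforms of prime level}\label{sec:forms}

In Sections \ref{sec:forms} to~\ref{sec:image}, $N$ is a prime, $k \ge 3$ is an
integer, and $\chi$ is a Dirichlet character modulo~$N$ of order $m \ge 6$ with
$\chi(-1) = (-1)^k$. In particular, $N$ is odd and $m < N$. We begin with two
classical facts.

\begin{lem}\label{lem:exist}
If $k \ge 15$, then $S_k(N,\chi)$ contains a newform.
\end{lem}

\begin{proof}
As $k - 12 \ge 3$, the Eisenstein series
$\sum_{(b,c) \neq (0,0)} \overline{\chi}(c)\,(bNz+c)^{-(k-12)}$ is a modular form of
weight $k-12$, level~$N$ and nebentype~$\chi$. Its constant term
$2L(k-12,\overline{\chi})$ is nonzero. Multiplying by Ramanujan's~$\Delta$ shows
that $S_k(N,\chi) \neq 0$. There are no oldforms, since $\chi$ has conductor~$N$.
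\end{proof}

Now let $f = \sum_{j \ge 1} a_j e^{2\pi i j z}$ be any normalised newform
in $S_k(N,\chi)$.

\begin{lem}\label{lem:bound}
For every prime $r \neq N$ we have $a_r \neq 1 + r^{k-1}$.
\end{lem}

\begin{proof}
Since $f$ is cuspidal, $\mathrm{Im}(z)^{k/2}|f(z)|$ is bounded. Multiply the identity
$$ a_r f(z) = \chi(r) r^{k-1} f(rz) + \frac1r \sum_{j=0}^{r-1} f\Big(\frac{z+j}{r}\Big) $$
by $\mathrm{Im}(z)^{k/2}$ and take suprema of absolute values. This gives
$|a_r| \le r^{k/2-1} + r^{k/2}$, and $1 + r^{k-1}$ exceeds this bound by
$(r^{k/2-1}-1)(r^{k/2}-1) > 0$.
\end{proof}

The algebraic integers $c_r = a_r^2/\chi(r)$, for $r \neq N$, generate a number
field~$F_f$, the {\em twist invariant coefficient field} of~$f$. For
$\Lambda \mid \ell$ we let $d(\Lambda)$ be the residue degree of the prime
$\Lambda \cap \cO_{F_f}$. Thus the image of $\cO_{F_f}$ in~$\Fbar_\ell$ is the field
with $\ell^{d(\Lambda)}$ elements.

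\section{On modular Galois representations and subgroups of $\PGL_2$}

This section states the results that we quote and adds a remark from linear algebra.

\begin{thm}[Deligne, Langlands, Carayol, Fontaine]\label{thm:rep}
Let $\ell > k$, $\ell \neq N$ and $\Lambda \mid \ell$. There is a continuous
semisimple representation
$\rhobar_\Lambda: \Gal(\Qbar/\QQ) \to \GL_2(\Fbar_\ell)$ with the following properties.
\begin{enumerate}[(i)]
\item It is unramified at every prime $r \nmid N\ell$, and $\rhobar_\Lambda(\Frob_r)$
has trace~$a_r$ and determinant $\chi(r) r^{k-1}$ modulo~$\Lambda$.
\item The semisimplification of $\rhobar_\Lambda|_{I_N}$ is $1 \oplus \chi$.
\item The semisimplification of $\rhobar_\Lambda|_{I_\ell}$ is $1 \oplus \omega^{k-1}$
or $\omega_2^{k-1} \oplus \omega_2^{\ell(k-1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
The representation is the semisimplified reduction of Deligne's $\ell$-adic
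representation; for~(i) see \cite{DS}, Th\'eor\`emes 6.1 and~6.7. By~\cite{C}, the
$\ell$-adic representation has conductor exponent~$1$ at~$N$. So $I_N$ fixes a
nonzero vector, and as the determinant on~$I_N$ is~$\chi$, we get~(ii); see also
\cite{Hi}, Theorem~3.26. For~(iii) see \cite{E}, Theorems 2.5 and~2.6.
\end{proof}

\begin{thm}[Dickson]\label{thm:dickson}
Let $G \subset \PGL_2(\Fbar_\ell)$ be a finite group with no fixed point
on~$\mathbb{P}^1(\Fbar_\ell)$. Then $G$ is dihedral of order at least~$4$, or
isomorphic to $A_4$, $S_4$ or~$A_5$, or conjugate to $\PSL_2(\FF)$ or $\PGL_2(\FF)$
for a finite field $\FF \subset \Fbar_\ell$.
\end{thm}

\begin{proof}
\cite{Hu}, II.8.27, or \cite{DDT}, Theorem~2.47.
\end{proof}

Let $g \in \PGL_2(\Fbar_\ell)$ be the class of a matrix~$A$. We call the quotient of
the two eigenvalues of~$A$ the {\em ratio} of~$g$; it is defined up to inversion.
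If the ratio is not~$1$, then $A$ is diagonalisable and $g$ has the same order as
its ratio. We also put $u(g) = \Tr(A)^2/\det(A)$. Both quantities depend only on
the conjugacy class of~$g$.

\begin{lem}\label{lem:psl}
Let $q$ be a power of an odd prime~$\ell$, and let $g \in \PGL_2(\FF_q)$ have a ratio
of order $e > 2$. Write this ratio as $y^2$ with $y \in \Fbar_\ell^\times$. Then
\begin{enumerate}[(a)]
\item $q \equiv \pm 1 \pmod e$;
\item $g \in \PSL_2(\FF_q)$ if and only if $y + y^{-1} \in \FF_q$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $g$ by $A \in \GL_2(\FF_q)$. The $q$-th power map permutes the eigenvalues
of~$A$, so it fixes or inverts the ratio. This proves~(a). Next,
$\Tr(A)^2/\det(A) = (y+y^{-1})^2$, which is nonzero because $y^2 \neq -1$. Hence
$\det(A)$ is a square in~$\FF_q$ exactly when $y + y^{-1} \in \FF_q$. This proves~(b).
\end{proof}

\section{Determination of the projective image}\label{sec:image}

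Let $\ell > \max(2k,N)$ and $\Lambda \mid \ell$, and let $G_\Lambda$ be the image of
$\rhobar_\Lambda$ in $\PGL_2(\Fbar_\ell)$. We study this group through two of its
elements.

\begin{lem}\label{lem:two}
There are $g_N, g_\ell \in G_\Lambda$ such that
\begin{enumerate}[(a)]
\item the ratio of $g_N$ has order~$m$;
\item the ratio of $g_\ell$ is $x^{k-1}$ for some $x \in \Fbar_\ell^\times$ of order
$\ell-1$ or $\ell+1$, and this ratio has order greater than~$2$;
\item no subgroup of index~$2$ in $G_\Lambda$ contains both $g_N$ and~$g_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s \in I_N$ restricting to a generator of $\Gal(\QQ(\zeta_N)/\QQ)$, and choose
$t \in I_\ell$ such that $\omega_2(t)$ generates $\FF_{\ell^2}^\times$. Then $\omega(t)$
generates~$\FF_\ell^\times$. Let $g_N$ and $g_\ell$ be the images of $s$ and~$t$.

Part~(a) follows from Theorem~\ref{thm:rep}(ii), as $\ell \nmid m$. Part~(b) follows
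from Theorem~\ref{thm:rep}(iii), with $x = \omega(t)$ or $x = \omega_2(t)^{\ell-1}$;
the order of $x^{k-1}$ is at least $(\ell-1)/(k-1) > 2$.
A subgroup of index~$2$ corresponds to a quadratic field unramified outside
$\{N,\ell,\infty\}$, and such a field lies in $\QQ(\zeta_{N\ell})$. Since $s$ and~$t$
generate $\Gal(\QQ(\zeta_{N\ell})/\QQ) = (\ZZ/N\ZZ)^\times \times (\ZZ/\ell\ZZ)^\times$,
they cannot both act trivially on it. This proves~(c).
\end{proof}

\begin{prop}\label{prop:image}
There is a bound $B \ge \max(2k,N)$, depending only on~$f$, such that the following
holds for all $\ell > B$ and all $\Lambda \mid \ell$. Put $d = d(\Lambda)$ and $q = \ell^d$.
\begin{enumerate}[(a)]
\item The group $G_\Lambda$ is conjugate to $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$, and
$q \equiv \pm 1 \pmod m$.
\item Suppose that $q \equiv 1 \pmod{2m}$. Then $G_\Lambda$ is conjugate to
$\PSL_2(\FF_q)$ if $(k-1)d$ is even, and to $\PGL_2(\FF_q)$ if $(k-1)d$ is odd.
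\end{enumerate}
\end{prop}

\begin{proof}
Fix a prime $r_0 \equiv 1 \pmod N$. Fix also primes $r_1,\dots,r_h \neq N$ such that
$c_{r_1},\dots,c_{r_h}$ generate~$F_f$, so that $R = \ZZ[c_{r_1},\dots,c_{r_h}]$ has
finite index in~$\cO_{F_f}$. Take $B$ larger than $2k$, $N$, $r_0,\dots,r_h$, this
index, and the absolute value of the norm of $a_{r_0} - 1 - r_0^{k-1}$. That norm is
a nonzero integer by Lemma~\ref{lem:bound}, so for $\ell > B$ we have
\begin{equation}\label{eq:noteis}
a_{r_0} \not\equiv 1 + r_0^{k-1} \pmod \Lambda.
\end{equation}

(a) Suppose that $\rhobar_\Lambda$ is reducible. By Theorem~\ref{thm:rep}(i) and~(ii),
it is $\alpha \oplus \chi\beta$ with characters $\alpha,\beta$ unramified outside
$\{\ell,\infty\}$. Their orders are prime to~$\ell$, so they are powers of~$\omega$ by
the Kronecker--Weber theorem. The values of $\omega_2^{k-1}$ do not all lie
in~$\FF_\ell$, because $\ell+1 \nmid k-1$. Hence Theorem~\ref{thm:rep}(iii) gives
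$\{\alpha,\beta\} = \{1,\omega^{k-1}\}$, a power of~$\omega$ being determined by its
restriction to~$I_\ell$. The trace at $\Frob_{r_0}$ now contradicts~\eqref{eq:noteis}.
So $\rhobar_\Lambda$ is irreducible, and Theorem~\ref{thm:dickson} applies
to~$G_\Lambda$.

The element $g_N$ has order $m \ge 6$, so $G_\Lambda$ is not $A_4$, $S_4$ or~$A_5$.
If $G_\Lambda$ were dihedral, then $g_N$ and $g_\ell$, having orders greater than~$2$,
would both lie in its cyclic subgroup of index~$2$, contrary to
Lemma~\ref{lem:two}(c). After conjugation, $G_\Lambda$ is therefore $\PSL_2(\FF)$ or
$\PGL_2(\FF)$ for some finite field~$\FF$.

The values of $u$ on~$G_\Lambda$ lie in~$\FF$. They include all squares, since every
element of~$\FF$ is a trace on $\SL_2(\FF)$, and so they generate~$\FF$. By
Chebotarev's theorem these values are exactly the reductions of $c_r/r^{k-1}$ for
$r \nmid N\ell$. Thus $\FF$ contains the image of~$R$ and is contained in the image
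of~$\cO_{F_f}$. As $\ell \nmid [\cO_{F_f}:R]$, both images are~$\FF_q$. Hence
$\FF = \FF_q$, and Lemma~\ref{lem:psl}(a) applied to~$g_N$ gives $q \equiv \pm 1 \pmod m$.

(b) We apply Lemma~\ref{lem:psl}(b) to our two elements. A square root of the ratio
of~$g_N$ is a $2m$-th root of unity, and so lies in~$\FF_q$. Hence
$g_N \in \PSL_2(\FF_q)$.

Let $x$ be as in Lemma~\ref{lem:two}(b), of order $\ell - \epsilon$ with
$\epsilon = \pm 1$, and choose $v \in \Fbar_\ell$ with $v^2 = x$. Then
$v^{\ell-\epsilon} = x^{(\ell-\epsilon)/2} = -1$, that is, $v^\ell = -v^\epsilon$.
The nonzero element $w = v^{k-1} + v^{-(k-1)}$ therefore satisfies
$$ w^\ell = (-1)^{k-1} w, \qquad \text{whence} \qquad w^q = (-1)^{(k-1)d}\, w. $$
So $g_\ell \in \PSL_2(\FF_q)$ if and only if $(k-1)d$ is even. If $(k-1)d$ is odd,
it follows that $G_\Lambda = \PGL_2(\FF_q)$. If $(k-1)d$ is even, both elements lie
in $\PSL_2(\FF_q)$, which has index~$2$ in $\PGL_2(\FF_q)$. Then
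$G_\Lambda = \PSL_2(\FF_q)$ by Lemma~\ref{lem:two}(c).
\end{proof}

\section{Application to the inverse Galois problem}

It remains to choose~$m$. We do this so that the congruence in
Proposition~\ref{prop:image}(a) forces one residue degree to be a multiple of~$n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k = 15$ for~(a) and $k = 16$ for~(b), and put
$$ m = \frac{13^n - 1}{2}. $$
This is an even integer and $m \ge 6$. So $1+km$ is prime to~$2m$, and there is a
prime $N \equiv 1 + km \pmod{2m}$. Let $\chi$ be a character modulo~$N$ of order~$m$.
Then $\chi(-1) = (-1)^{(N-1)/m} = (-1)^k$. By Lemma~\ref{lem:exist} there is a newform
$f \in S_k(N,\chi)$.

Let $L$ be a finite Galois extension of~$\QQ$ containing $F_f$ and~$\zeta_{2m}$, and
put $H = \Gal(L/F_f)$. From now on we consider only primes~$\ell$ that are unramified
in~$L$ and exceed the bound~$B$ of Proposition~\ref{prop:image}. For
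$\Lambda \mid \ell$, let $\phi_\Lambda \in \Gal(L/\QQ)$ be the Frobenius element of
$\Lambda \cap \cO_L$. The decomposition group of this prime over~$F_f$ is
$\langle \phi_\Lambda \rangle \cap H$, and its index in $\langle \phi_\Lambda \rangle$
is~$d(\Lambda)$. Thus, for every integer~$j$,
\begin{equation}\label{eq:degree}
\phi_\Lambda^j \in H \quad \Longleftrightarrow \quad d(\Lambda) \mid j.
\end{equation}

Choose one such prime $\ell_0$ with $\ell_0 \equiv 13 \pmod{2m}$, choose
$\Lambda_0 \mid \ell_0$, and put $d_0 = d(\Lambda_0)$. By
Proposition~\ref{prop:image}(a) we have $13^{d_0} \equiv \pm 1 \pmod m$. Now
$13^n \equiv 1 \pmod m$, while $1 < 13^j < m-1$ for $0 < j < n$. Hence $n$
divides~$d_0$, and we may put
$$ \sigma = \phi_{\Lambda_0}^{\,d_0/n}. $$
By~\eqref{eq:degree}, $\sigma^j \in H$ if and only if $n \mid j$. Moreover, $\sigma^n$
fixes~$\zeta_{2m}$, because $13^{d_0} \equiv 1 \pmod{2m}$.

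By Chebotarev's theorem, the primes~$\ell$ having some $\Lambda \mid \ell$ with
$\phi_\Lambda = \sigma$ form a set of positive density. For such a~$\Lambda$, the two
properties of~$\sigma$ say that $d(\Lambda) = n$ and $\ell^n \equiv 1 \pmod{2m}$.
Proposition~\ref{prop:image}(b) gives $G_\Lambda \cong \PSL_2(\FF_{\ell^n})$ if $k = 15$,
and $G_\Lambda \cong \PGL_2(\FF_{\ell^n})$ if $k = 16$ and $n$ is odd. The fixed field
of the kernel of $\Gal(\Qbar/\QQ) \twoheadrightarrow G_\Lambda$ has Galois
group~$G_\Lambda$, and it is unramified outside $\{\ell,N,\infty\}$ by
Theorem~\ref{thm:rep}(i).
\end{proof}

\begin{rem}
The proof works for every prime $N \equiv 1+km \pmod{2m}$ and every newform in
$S_k(N,\chi)$. The weights $15$ and~$16$ serve only to make Lemma~\ref{lem:exist}
immediate, and $13$ could be replaced by any larger integer congruent to~$1$
modulo~$4$. The fields obtained do ramify at~$N$, so this method cannot remove the
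last auxiliary prime. Under Maeda's conjecture, Wiese~\cite{W2} removes it, and
reaches density one, in~(a) for even~$n$ and in~(b).
\end{rem}

\begin{thebibliography}{DDT}

\itemsep=0cm plus 0pt minus 0pt

\bibitem[B]{B} A.~Brumer.
{\it The rank of $J_0(N)$.} Ast\'erisque {\bf 228} (1995), 41--68.

\bibitem[C]{C} H.~Carayol.
{\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert.}
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 19} (1986), 409--468.

\bibitem[DDT]{DDT} H.~Darmon, F.~Diamond, R.~Taylor.
{\it Fermat's Last Theorem.} In: Current Developments in Mathematics 1995,
International Press, 1--154.

\bibitem[DS]{DS} P.~Deligne, J.-P.~Serre.
{\it Formes modulaires de poids~$1$.}
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 7} (1974), 507--530.

\bibitem[DG]{DG} J.~Demeio, D.~Gvirtz-Chen.
{\it Galois realisations of $\PSL_2(\FF_{p^2})$ via non-unirational Hilbert irreducibility.}
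arXiv:2512.23615.

\bibitem[DT]{DT} F.~Diamond, R.~Taylor.
{\it Non-optimal levels of mod~$l$ modular representations.}
Invent.\ Math.\ {\bf 115} (1994), 435--462.

\bibitem[DV]{DV} L.~Dieulefait, N.~Vila.
{\it Projective linear groups as Galois groups over $\QQ$ via modular representations.}
J.\ Symbolic Comput.\ {\bf 30} (2000), 799--810.

\bibitem[DW]{DW} L.~Dieulefait, G.~Wiese.
{\it On modular forms and the inverse Galois problem.}
Trans.\ Amer.\ Math.\ Soc.\ {\bf 363} (2011), 4569--4584.
Statement numbers refer to arXiv:0905.1288.

\bibitem[E]{E} B.~Edixhoven.
{\it The weight in Serre's conjectures on modular forms.}
Invent.\ Math.\ {\bf 109} (1992), 563--594.

\bibitem[Hi]{Hi} H.~Hida.
{\it Modular Forms and Galois Cohomology.} Cambridge University Press, 2000.

\bibitem[Hu]{Hu} B.~Huppert.
{\it Endliche Gruppen I.} Springer, 1967.

\bibitem[RV]{RV} A.~Reverter, N.~Vila.
{\it Some projective linear groups over finite fields as Galois groups over $\QQ$.}
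Contemp.\ Math.\ {\bf 186} (1995), 51--63.

\bibitem[R1]{R1} K.~A.~Ribet.
{\it On $l$-adic representations attached to modular forms.}
Invent.\ Math.\ {\bf 28} (1975), 245--275.

\bibitem[R2]{R2} K.~A.~Ribet.
{\it On $l$-adic representations attached to modular forms II.}
Glasgow Math.\ J.\ {\bf 27} (1985), 185--194.

\bibitem[R3]{R3} K.~A.~Ribet.
{\it Images of semistable Galois representations.}
Pacific J.\ Math.\ {\bf 181} (1997), no.~3, 277--297.

\bibitem[S]{S} J.-P.~Serre.
{\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques.}
Invent.\ Math.\ {\bf 15} (1972), 259--331.

\bibitem[SD]{SD} H.~P.~F.~Swinnerton-Dyer.
{\it On $l$-adic representations and congruences for coefficients of modular forms.}
In: Modular Functions of One Variable III, Lecture Notes in Math.\ {\bf 350},
Springer, 1973, 1--55.

\bibitem[W1]{W1} G.~Wiese.
{\it On projective linear groups over finite fields as Galois groups over the rational numbers.}
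In: Modular Forms on Schiermonnikoog, Cambridge University Press, 2008, 343--350.

\bibitem[W2]{W2} G.~Wiese.
{\it An application of Maeda's conjecture to the inverse Galois problem.}
Math.\ Res.\ Lett.\ {\bf 20} (2013), 985--993.

\bibitem[Z1]{Z1} D.~Zywina.
{\it The inverse Galois problem for $\PSL_2(\FF_p)$.}
Duke Math.\ J.\ {\bf 164} (2015), 2253--2292.

\bibitem[Z2]{Z2} D.~Zywina.
{\it Modular forms and some cases of the inverse Galois problem.}
arXiv:1508.07916.

\end{thebibliography}
\end{document}
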